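\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\osc}{\operatorname{osc}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity and large time behavior]{Optimal Regularity and Large Time Behavior for Degenerate Integro-Differential Equations with Coercive Hamiltonians.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal modulus of continuity, in the interior and up to the boundary of a Lipschitz domain, for bounded subsolutions of integro-differential equations of order at most $\sigma\in(0,2)$ with a coercive gradient term $|Du|^m$. For censored operators nothing is lost at the boundary: if $m>\sigma>1$, the exponent is $(m-\sigma)/(m-1)$. All bounded subsolutions are continuous if and only if $m>\sigma$ or $m=\sigma<1$. In the periodic setting we also prove large time convergence for strictly convex Hamiltonians, with no ellipticity or covering assumption on the local and nonlocal diffusions.
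\end{abstract}

\maketitle

\section{Introduction.}

In~\cite{BKLT}, Barles, Koike, Ley and Topp extend to nonlocal equations the H\"older estimates of Capuzzo-Dolcetta, Leoni and Porretta~\cite{CLP} (see also~\cite{B}) for \emph{subsolutions} of superquadratic elliptic equations. Their model is
\begin{equation}\label{model}
-I_x(u,x)+|Du|^m\le A\quad\text{in }\Omega\subset\R^N,
\end{equation}
where $I_x$ is a possibly degenerate L\'evy operator of order at most $\sigma\in(0,2)$, and $m>\max\{1,\sigma\}$. Their main theorem gives the H\"older exponent $(m-\sigma)/m$ up to the boundary of a $C^{1,1}$ domain. In the interior they obtain more: the exponent $(m-\sigma)/(m-1)$ if $\sigma>1$, every exponent below $1$ if $\sigma=1$, and Lipschitz continuity if $\sigma<1$. The loss at the boundary comes from a localization, and it occurs in their proof even for \emph{censored} operators, whose jumps never leave $\Omega$.

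For censored operators with $\sigma<1$ and $m>\sigma$, Barles and Topp~\cite{BT} removed this loss and proved Lipschitz continuity up to a $C^1$ boundary. They left aside the critical case $m=\sigma<1$, which they describe as difficult. For $\sigma\ge1$ we know of no improvement of the boundary exponent. The results of Barles, Ley and Topp~\cite{BLT} and of Ciomaga, L\^e, Ley and Topp~\cite{CLLT} are of a different nature: they concern \emph{solutions} in the whole space, with data that are Lipschitz in $x$. See also~\cite{BST} for the fractional $p$-Laplacian.

The first part of this paper settles the regularity question for~\eqref{model}. The optimal modulus of continuity is
\begin{equation}\label{omegastar}
\omega_*(r)=\begin{cases} r^{(m-\sigma)/(m-1)}&\text{if }\sigma>1,\\ r\,(1+|\log r|)^{1/(m-1)}&\text{if }\sigma=1,\\ r&\text{if }\sigma<1.\end{cases}
\end{equation}
For censored operators and every $m>\sigma$, it holds up to the boundary of any bounded uniform (for instance Lipschitz) domain. For general operators, the only loss comes from the growth of $u$ across $\partial\Omega$. A growth of order $\beta$ allows the exponent $(m-\sigma+\beta)/m$ and no more, so that the exponent of~\cite{BKLT} is the sharp one for a jump. The oscillation bound of~\cite{BKLT,BT} extends to $m=1$ and fails for $m<1$. In the critical case $m=\sigma<1$, subsolutions are locally Lipschitz continuous but need not be H\"older continuous up to the boundary. In all remaining cases they may be discontinuous.

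We use the barrier of~\cite{B,BKLT}. The new point is to estimate the long jumps by the unknown modulus of continuity of $u$ itself, rather than by the barrier or the oscillation. This gives an inequality for the modulus which closes at each fixed scale. The critical case relies on an exponential change of variable, a device used for solutions in~\cite{BLT}.

The second part concerns the large time behavior of
\begin{equation}\label{CP}\tag{CP}
\partial_tu-\LL u+H(x,Du)=0\ \text{ in }\T^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $\LL$ is the sum of a second-order operator and a L\'evy-Ito operator. Convergence to a solution of the ergodic problem is proved in~\cite{BKLT,BLT} by a strong maximum principle, which requires the diffusion to propagate maxima to the whole torus. When $\LL=0$, strict convexity of $H$ is enough~\cite{F,BS,DS}. For degenerate second-order operators, Cagnetti, Gomes, Mitake and Tran~\cite{CGMT} treat smooth, uniformly convex Hamiltonians, and Ley and Nguyen~\cite{LN} treat other Hamiltonians under conditions on the degeneracy set. We prove convergence for strictly convex $H$ with no nondegeneracy assumption on either part of $\LL$. The argument is probabilistic, and the result appears to be new even without jumps. It complements those of~\cite{BKLT,BLT} rather than containing them, since they allow nonconvex Hamiltonians and we impose a mild condition, (J2) below, on the small jumps.

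Section~\ref{secreg} contains the regularity results and the examples showing that they are optimal. Section~\ref{secLTB} deals with~\eqref{CP}.

\medskip\noindent
{\bf Basic Notation.} We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B=B_1$, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. For $u$ bounded in $\Omega$, $r>0$ and $\xi\in\partial\Omega$, we set
\[
\omega(r)=\sup\{u(y)-u(x):x,y\in\Omega,\ |x-y|\le r\},\qquad u^*(\xi)=\limsup_{\Omega\ni x\to\xi}u(x).
\]
The constants $C,c>0$ may change from line to line.

\section{Regularity.}\label{secreg}

\subsection{Assumptions and Main Results.}
Fix $\sigma\in(0,2)$, $m>0$ and an open set $\Omega$. Given measures $\{\nu_x\}_{x\in\Omega}$ on $\R^N\setminus\{0\}$, let
\[
I_x(\phi,x)=\int[\phi(x+z)-\phi(x)-\chi(z)\langle D\phi(x),z\rangle]\,\nu_x(dz),
\]
where, as in~\cite{BKLT}, $\chi=\mathbf 1_B$ if $\sigma\ge1$ and $\chi=0$ if $\sigma<1$. Our only assumption on the measures is the following part of (M1) in~\cite{BKLT}.

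\medskip\noindent
{\bf (M)} \textsl{There is $\Lambda>0$ such that $\nu_x(B_r^c)\le\Lambda r^{-\sigma}$ for all $x\in\Omega$ and $r\in(0,1]$.}

\medskip
For $r\in(0,1]$, let $h_\alpha(r)$ be $r^{\alpha-\sigma}$ if $\alpha<\sigma$, $1+|\log r|$ if $\alpha=\sigma$, and $1$ if $\alpha>\sigma$. Integrating (M) gives
\begin{equation}\label{moments}
\begin{aligned}
\int_{B_r^c}\min\{1,|z|\}^\alpha\nu_x(dz)&\le Ch_\alpha(r)&&(\alpha\ge0),\\
\int_{B_r}|z|^\alpha\nu_x(dz)&\le Cr^{\alpha-\sigma}&&(\alpha>\sigma).
\end{aligned}
\end{equation}
For $A>0$ and $\theta\ge0$ we consider
\begin{equation}\label{P}\tag{P}
-I_x(u,x)+|Du|^m=A\,d(x)^{-\theta}\quad\text{in }\Omega .
\end{equation}
In a bounded domain, any Hamiltonian $H\ge b_0|p|^m-A(d^{-\theta}+1)$ reduces to this case after changing $A$ and $\Lambda$. A \emph{subsolution} is a bounded Borel function $u:\R^N\to\R$, upper semicontinuous in $\Omega$, with the usual viscosity property. Namely, let $\delta\le1$, $\bar B_\delta(x)\subset\Omega$ and $\phi\in C^2(\bar B_\delta(x))$, and suppose that $u-\phi$ attains its maximum over $B_\delta(x)$ at $x$. Then the inequality $\le$ holds in~\eqref{P} at $x$, with $Du$ replaced by $D\phi(x)$ and with $u$ replaced by $\phi$ in the integral over $B_\delta$.

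At the boundary we use two conditions. The first says that $\Omega$ is a uniform domain, and it holds for bounded Lipschitz domains.

\medskip\noindent
{\bf (D)} \textsl{$\Omega$ is bounded, and there is $C_\Omega\ge1$ such that any $x,y\in\Omega$ are joined by an arc-length parametrized curve $\gamma:[0,l]\to\Omega$ with $l\le C_\Omega|x-y|$ and $d(\gamma(t))\ge\min\{t,l-t\}/C_\Omega$.}

\medskip
Let $\Omega_e\subset\R^N\setminus\Omega$ be a set such that $x+z\in\Omega\cup\Omega_e$ for all $x\in\Omega$ and $\nu_x$-a.e.\ $z$. The operator is \emph{censored} if we can take $\Omega_e=\emptyset$.

\medskip\noindent
{\bf (E)} \textsl{There are $G\ge0$ and $\beta\in[0,1]$ such that
\[
u(y)\le u^*(\xi)+G\min\{1,|y-\xi|\}^\beta\quad\text{for all }y\in\Omega_e,\ \xi\in\partial\Omega.
\]}
Condition (E) is no restriction, since it always holds with $\beta=0$ and $G=\osc_{\Omega\cup\Omega_e}u$. It holds with $G=0$ for censored operators, and with exponent $\beta$ when $u$ attains a $C^{0,\beta}$ exterior Dirichlet datum.

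\begin{teo}\label{teobdy}
Assume (M) and (D), and let $m>\sigma$ and $\theta\in[0,m)$. Let $u$ be a subsolution of~\eqref{P} satisfying (E). Then, for all $r\in(0,1]$,
\begin{equation}\label{main}
\omega(r)\le C\Big(A^{1/m}r^{1-\theta/m}+G^{1/m}\,r\,h_\beta(r)^{1/m}+\Gamma\,\omega_*(r)\Big),
\end{equation}
where $\Gamma=1$ if $\sigma\ge1$, and $\Gamma=(\osc_\Omega u)^{(1-\sigma)/(m-\sigma)}$ if $\sigma<1$. If moreover $m\ge1$, then
\begin{equation}\label{osc}
\osc_\Omega u\le C(1+A+G)^{1/m}.
\end{equation}
The constant $C$ depends only on $N,\sigma,m,\theta,\beta,\Lambda$ and $\Omega$.
\end{teo}

In particular $u|_\Omega$ extends continuously to $\bar\Omega$. For $\sigma>1$ its H\"older exponent is
\[
\min\Big\{\frac{m-\sigma}{m-1},\ \frac{m-\theta}{m},\ \frac{m-\sigma+\beta}{m}\Big\},
\]
and the last entry is absent for censored operators. The choice $\beta=0$ recovers the exponent of~\cite[Theorem 2.1]{BKLT}.

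\begin{teo}\label{teoint}
Assume (M), and let $m>\sigma$ or $m=\sigma<1$. Then every subsolution $u$ of~\eqref{P} has modulus of continuity $C\omega_*$ on each compact subset of $\Omega$. The constant depends only on the data, the compact set and $\osc_{\R^N}u$.
\end{teo}

\begin{teo}\label{teosharp}
These results are optimal in the class (M), in the following sense.
\begin{enumerate}
\item[(i)] The modulus $\omega_*$ cannot be replaced by $o(\omega_*)$, even in the interior and for the fractional Laplacian (with $N\ge2$ if $\sigma>1$).
\item[(ii)] The exponent $(m-\theta)/m$ cannot be increased. Neither can $(m-\sigma+\beta)/m$, even for the fractional Laplacian, when $\beta<\sigma$ and the corresponding power of $r$ dominates $\omega_*$.
\item[(iii)] If $m<\sigma$ or $m=\sigma\ge1$, there are discontinuous subsolutions.
\item[(iv)] If $m=\sigma<1$, there are censored subsolutions, with $\theta=0$, which are not H\"older continuous up to the boundary.
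\item[(v)] If $\sigma<m<1$, there is no oscillation bound for censored subsolutions.
\end{enumerate}
\end{teo}

\subsection{Key Technical Lemmas.}
In this subsection we assume (M), (D), $m>\sigma$ and $\theta<m$. For $s\in(0,1]$ put
\[
F(s)=As^{-\theta}+Gh_\beta(s),\qquad \kappa(s)=\begin{cases}h_1(s)&\text{if }\sigma\ge1,\\ s^{1-\sigma}&\text{if }\sigma<1,\end{cases}
\]
and $F(s)=F(1)$ for $s>1$. Let $0<\delta\le\min\{1,d(x)/2\}$. We call $\phi$ a \emph{$\delta$-test function} for $u$ at $x$ if $u-\phi$ attains its maximum over $B_\delta(x)$ at $x$ and
\[
|D\phi|+\delta|D^2\phi|\le4|D\phi(x)|\quad\text{in }B_\delta(x).
\]
This property is preserved when $\delta$ decreases.

\begin{lema}\label{lematest}
Let $u$ be a subsolution of~\eqref{P} satisfying (E), and let $M=\osc_\Omega u$. If $\phi$ is a $\delta$-test function for $u$ at $x$, then $p=|D\phi(x)|$ satisfies
\begin{equation}\label{star}
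p^m\le C\Big(F(d(x))+\kappa(\delta)p+\int_{B_\delta^c}\min\{M,\omega(2|z|)\}\,\nu_x(dz)\Big).
\end{equation}
\end{lema}

\begin{proof}
By Taylor's formula and~\eqref{moments}, the integral over $B_\delta$ is at most $Cp\,\delta^{1-\sigma}$. If $\sigma\ge1$, the compensator on $B_\delta^c$ contributes at most $Cp\,h_1(\delta)$. If $x+z\in\Omega$, then $u(x+z)-u(x)\le\min\{M,\omega(2|z|)\}$. If $x+z\in\Omega_e$, then $|z|\ge d(x)$ and the segment $[x,x+z]$ contains a point $\xi\in\partial\Omega$. Hence
\[
u^*(\xi)-u(x)\le\min\{M,\omega(2|z|)\},\qquad u(x+z)-u^*(\xi)\le G\min\{1,|z|\}^\beta .
\]
By~\eqref{moments}, the integral of the last term over $\{|z|\ge d(x)\}$ is at most $CF(d(x))$.
\end{proof}

The next result uses nothing but~\eqref{star}, and $M$ need not be the oscillation.

\begin{prop}\label{propkey}
Let $u$ be bounded and upper semicontinuous in $\Omega$. Suppose that, for some $M>0$, \eqref{star} holds for all $\delta$-test functions. Then~\eqref{main} holds, with $\Gamma=M^{(1-\sigma)/(m-\sigma)}$ when $\sigma<1$.
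\end{prop}

\begin{proof}
Fix $r\in(0,1]$ and let $\ell=\omega(r)/r$, which is finite. Define
\[
(\Psi,R)=\begin{cases}\big(\ell\,h_1(r),\ h_1(r)^{1/(m-1)}\big)&\text{if }\sigma\ge1,\\
\big(\ell^\sigma M^{1-\sigma},\ M^{(1-\sigma)/(m-\sigma)}\big)&\text{if }\sigma<1,\end{cases}
\]
together with $P=(F(r)+\Psi+R^m)^{1/m}$ and $a=\max\{\sigma,\theta\}/m<1$. We shall prove that $\ell\le CP$.

\medskip\noindent
\textsl{1.- The long jumps.}
Let $\Theta(s)=\min\{M,\omega(2s)\}$. Cutting the curves in (D) into arcs of length at most $r$, and using that $\Omega$ is bounded, we get
\[
\Theta(s)\le\min\{M,\,C\ell\min\{1,s\}\}\quad\text{for }s\ge r.
\]
It follows that $\Theta(r)r^{-\sigma}\le C\Psi$ and $\int_{B_r^c}\Theta(|z|)\nu_x(dz)\le C\Psi$. For $\sigma\ge1$ the second bound is~\eqref{moments}. For $\sigma<1$, split the integral at $|z|=M/\ell$ if $\ell>M$, and bound it by $C\ell$ otherwise. As $\Theta$ is nondecreasing, (M) now gives
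\begin{equation}\label{tail}
\int_{B_\delta^c}\Theta(|z|)\nu_x(dz)\le C\Psi+\Lambda\Theta(r)\delta^{-\sigma}\le C\Psi\,(r/\delta)^\sigma\quad\text{for }\delta\le r.
\end{equation}

\noindent
\textsl{2.- A gradient bound.}
We claim that every $\delta$-test function with $\delta\le r$ satisfies
\begin{equation}\label{grad}
p\le C_1P\,(r/\delta)^a .
\end{equation}
First, $F(d(x))\le F(\delta)\le CF(r)(r/\delta)^{ma}$.

If $\sigma\ge1$, then $m>1$ and Young's inequality gives
\[
\kappa(\delta)p\le\epsilon p^m+C_\epsilon h_1(\delta)^{m/(m-1)}\le\epsilon p^m+C_\epsilon R^m(r/\delta)^\sigma .
\]
For $\sigma>1$ we used $(\sigma-1)m/(m-1)\le\sigma$, and for $\sigma=1$ we used $h_1(\delta)\le h_1(r)(1+\log(r/\delta))$. The claim follows from~\eqref{star} and~\eqref{tail}.

If $\sigma<1$ and $\delta p\le M$, then $\kappa(\delta)p\le p^\sigma M^{1-\sigma}$. If $\delta p>M$, we apply~\eqref{star} with the smaller radius $M/p$, and its last two terms are then at most $(1+\Lambda)p^\sigma M^{1-\sigma}$. In both cases the claim follows from $p^\sigma M^{1-\sigma}\le\epsilon p^m+C_\epsilon R^m$.

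\medskip\noindent
\textsl{3.- The barrier.}
Let $x_0\in\Omega$, $0<s\le\min\{r,d(x_0)\}$ and $\eta>0$. Put $w(x)=W(|x-x_0|)$ in $B_s(x_0)$, where $W(0)=0$ and
\[
W'(t)=4C_1Pr^a\big(t^{-a}+(s-t)^{-a}\big)+\frac{\eta}{s-t}.
\]
Since $w$ blows up on the sphere, $u-w$ attains its maximum at some $\bar x\in B_s(x_0)$. Suppose that $t=|\bar x-x_0|>0$, and let $\delta=\min\{t,s-t\}/2$. In $B_\delta(\bar x)$ we have $|Dw|\le2W'(t)$ and $|D^2w|\le2W'(t)/\delta$, so $w$ is a $\delta$-test function at $\bar x$. But $W'(t)\ge2C_1P(r/\delta)^a$, which contradicts~\eqref{grad}. Thus $\bar x=x_0$, and letting $\eta\to0$ gives
\begin{equation}\label{local}
u(x)-u(x_0)\le CPr^as^{1-a}\quad\text{for }x\in B_s(x_0).
\end{equation}
Exchanging the two points, we see that $u$ is continuous in $\Omega$.

\medskip\noindent
\textsl{4.- Conclusion.}
We use the chaining argument of~\cite{GM}. Let $|x-y|\le r$, let $\gamma$ be given by (D), and put $t_k=\frac l2(1-\frac1{4C_\Omega})^k$. Estimate~\eqref{local} with $s=t_k/(2C_\Omega)$ applies to $\gamma(t_k)$ and $\gamma(t_{k+1})$ in either order. Summing over $k$,
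\[
|u(x)-u(\gamma(l/2))|\le CPr^a\sum_{k\ge0}t_k^{1-a}\le CPr,
\]
and the same holds for $y$. Therefore $\ell^m\le C(F(r)+\Psi+R^m)$. Since $\Psi\le\epsilon\ell^m+C_\epsilon R^m$, we conclude that $\ell\le C(F(r)^{1/m}+R)$, which is~\eqref{main}.
\end{proof}

\subsection{Proofs of the Main Theorems.}

\begin{proof}[Proof of Theorem~\ref{teobdy}]
Estimate~\eqref{main} follows from Lemma~\ref{lematest} and Proposition~\ref{propkey}. By (D), $\osc_\Omega u\le C\omega(1)\le C((A+G)^{1/m}+\Gamma)$. This proves~\eqref{osc} when $m>1$, because $(1-\sigma)/(m-\sigma)<1$ in that case.

Let now $m=1$, so that $\sigma<1$. In $\Omega$ put
\[
V=1+A+G+\sup_\Omega u-u,\qquad\tilde u=-\log V.
\]
For $x,y\in\Omega$,
\[
u(y)-u(x)=V(x)\big(1-e^{\tilde u(x)-\tilde u(y)}\big)\le V(x)\min\{1,\tilde u(y)-\tilde u(x)\}.
\]
Let $\phi$ be a $\delta$-test function for $\tilde u$ at $x$ with $\phi(x)=\tilde u(x)$. Then $u+e^{-\phi}$ is maximal at $x$. The function $-e^{-\phi}$ has gradient $V(x)D\phi(x)$ at $x$, and its increments from $x$ are at most $V(x)$ times those of $\phi$. We repeat the proof of Lemma~\ref{lematest} with this test function and divide by $V(x)$. This shows that $\tilde u$ satisfies~\eqref{star}, with its own modulus and with $A=G=M=1$. Proposition~\ref{propkey} gives $\osc_\Omega\tilde u\le C$, that is, $\sup V\le e^C\inf V=e^C(1+A+G)$.
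\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoint}]
Fix $y\in\Omega$, and let $R=\min\{1,d(y)/2\}$ and $O=\osc_{\R^N}u$.

Suppose first that $m>\sigma$. Take a smooth $\psi$ with $\psi=0$ in $B_{R/4}(y)$ and $\psi=O$ outside $B_{R/2}(y)$. The function $I_x(\psi,x)$ is bounded, and $|p+D\psi|^m\ge2^{-m}|p|^m-C$. Hence $u-\psi$ is a subsolution of~\eqref{P} in $B_R(y)$, with $\theta=0$, with measures $2^m\nu_x$, and with a larger $A$. So is $\bar u=\max\{u-\psi,\inf u\}$. Since $\bar u$ is constant outside $B_{R/2}(y)$, it satisfies (E) with $G=0$. Since $\bar u=u$ in $B_{R/4}(y)$, Theorem~\ref{teobdy} gives the result.

Suppose now that $m=\sigma<1$. Let $U=e^{\lambda(u-\sup u)}\in(0,1]$, with $\lambda$ chosen below, and let $K\ge1/R$. Assume that $U(x)-U(y)-K|x-y|$ is positive somewhere. It is negative outside $B_R(y)$, so its maximum over $\R^N$ is attained at some $\bar x\in B_R(y)\setminus\{y\}$. Near $\bar x$, the function
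\[
\phi(x)=\sup u+\lambda^{-1}\log\big(U(\bar x)+K|x-y|-K|\bar x-y|\big)
\]
touches $u$ from above, and $p=|D\phi(\bar x)|=K/(\lambda U(\bar x))\ge K/\lambda$. By maximality, $U(\bar x+z)\le U(\bar x)+K|z|$ for all $z$. Thus the increments from $\bar x$ of both $u$ and $\phi$ are at most $\lambda^{-1}\log(1+\lambda p|z|)$. By (M), for $k>0$,
\[
\int_B\log(1+k|z|)\,\nu_{\bar x}(dz)\le\Lambda\int_0^\infty\frac{k\,s^{-\sigma}}{1+ks}\,ds=C_2k^\sigma ,
\]
where $C_2=C_2(\sigma,\Lambda)$. The viscosity inequality therefore gives
\[
p^\sigma\le AR^{-\theta}+\Lambda O+C_2\lambda^{\sigma-1}p^\sigma .
\]
Choose $\lambda$ so that $C_2\lambda^{\sigma-1}=1/2$. Then $K\le\lambda(2AR^{-\theta}+2\Lambda O)^{1/\sigma}$. For any larger $K\ge1/R$ we conclude that $U(x)\le U(y)+K|x-y|$ for all $x$. So $U$ is locally Lipschitz continuous, and so is $u$ because $U\ge e^{-\lambda O}$.
\end{proof}

\subsection{Examples.}
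We now prove Theorem~\ref{teosharp}. The one-dimensional examples extend to cubes in $\R^N$ as functions of $x_1$. We write $\delta_z$ for the Dirac mass at $z$.

\medskip\noindent
(i) Let $\Omega=B$ and $\nu_x(dz)=|z|^{-N-\sigma}dz$. For $\sigma<1$ any nonconstant smooth function with compact support will do. For $\sigma\ge1$, let $g\ge0$ be smooth away from $0$ and constant outside $B_{1/2}$, and let it be given near $0$ by
\[
g(x)=|x|^\gamma,\ \ \gamma=\tfrac{m-\sigma}{m-1}\quad(\sigma>1),\qquad g(x)=|x|\,\big|\log|x|\big|^\mu,\ \ \mu=\tfrac1{m-1}\quad(\sigma=1).
\]
We claim that $I_x(g,x)\ge c|Dg(x)|^m-C$ for $x\ne0$. Only small $x$ matter.

If $\sigma>1$ and $N\ge2$, then $|x|^\gamma$ is strictly subharmonic. By homogeneity $I_x(|\cdot|^\gamma,x)=c|x|^{\gamma-\sigma}$ with $c>0$. The claim follows since $\gamma-\sigma=m(\gamma-1)$.

If $\sigma=1$, put $t=|x|$. The jumps $|z|<t/2$ contribute at least $-C|\log t|^\mu$, by the bound on $D^2g$. On the other jumps the compensator vanishes by symmetry, the term $-g(x)$ contributes at least $-C|\log t|^\mu$, and the term $g(x+z)$ contributes at least $c\int_{2t}^{c}|\log s|^\mu\,ds/s\ge c|\log t|^{\mu+1}$. The claim follows since $\mu+1=m\mu$.

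No test function touches $g$ from above at $0$. As $m>1$, the function $\epsilon g$ is a subsolution with $\theta=0$ for small $\epsilon$. Censoring the operator changes $I_x(g,x)$ by a bounded amount, so the example also applies to the censored fractional Laplacian.

\medskip\noindent
(ii) For the first exponent, take $\nu_x=0$ and $u=x^{1-\theta/m}$ in $(0,1)$. For the second, let $\Omega$ and $\nu_x$ be as in (i), and let $\gamma=(m-\sigma+\beta)/m$. Our assumption on $\beta$ means that $\beta<\min\{\sigma,\gamma\}$. Let $u=\epsilon u_1+u_2$, where
\[
u_1=(1-|x|^2)_+^\gamma,\qquad u_2=\mathbf 1_{\{|x|>1\}}\min\{1,|x|-1\}^\beta .
\]
Then (E) holds with $G=1$. In $\Omega$ we have $I_x(u_2,x)\ge c\,d^{\beta-\sigma}$, by considering the jumps with $|z|\le4d$. Splitting the integral at $|z|=d/2$ gives $|I_x(u_1,x)|\le Ch_\gamma(d)\le Cd^{\beta-\sigma}$. Finally $|Du|^m\le C\epsilon^md^{\beta-\sigma}$. So $-I_x(u,x)+|Du|^m\le0$ for small $\epsilon$, while $u$ is comparable to $d^\gamma$ in $\Omega$.

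\medskip\noindent
(iii) Let $m<\sigma<1$ and $\Omega=(-1,1)$. Take $u=\mathbf 1_{\{x\ge0\}}(1+\min\{x,2\}^\gamma)$, with $\nu_x=x^{-\sigma}\delta_x$ for $x>0$ and $\nu_x=0$ for $x\le0$. For $x>0$,
\[
-I_x(u,x)+|u'|^m=-(2^\gamma-1)x^{\gamma-\sigma}+\gamma^mx^{(\gamma-1)m},
\]
which is bounded above if $\gamma>0$ is small. There is no test function at $0$.

Let $\sigma\ge1$, $m\le\sigma$ and $\Omega=(-e^{-2\pi},e^{-2\pi})$. Take $u=\sin\log|x|$, with $u(0)=1$ and $\nu_0=0$. For $x\ne0$ choose $z\in\{-2x,(e^{2\pi}-1)x\}$ such that $zu'(x)\le0$, and let $\nu_x=e^{2\pi(\sigma-1)}|z|^{-\sigma}\delta_z$. Since $u(x+z)=u(x)$ and $|u'|\le1/|x|$,
\[
I_x(u,x)\ge|x|^{1-\sigma}|u'|\ge|u'|^\sigma\ge|u'|^m-1 .
\]
At $0$ every test function has zero derivative. So $u$ is a subsolution.

\medskip\noindent
(iv) In $\Omega=(0,1/2)$ take $u=-|\log x|^{-\mu}$ with $\mu=\sigma/(1-\sigma)$, and $\nu_x=\Lambda x^{-\sigma}\delta_{x^2-x}$ with $\Lambda=\mu^\sigma/(1-2^{-\mu})$. Then $I_x(u,x)=\mu^\sigma x^{-\sigma}|\log x|^{-\mu}=|u'|^\sigma$.

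\medskip\noindent
(v) In $\Omega=(0,1)$ take $u=-(1+\epsilon-x)^{-\mu}$ with $\mu=m/(1-m)$, and $\nu_x=\mu^m\delta_{-x/2}$. Then $-I_x(u,x)+|u'|^m=-\mu^mu(x/2)\le\mu^m2^\mu$, while $\osc_\Omega u\to\infty$ as $\epsilon\to0$. \qed

\subsection{Extension to L\'evy-Ito Operators and to the Torus.}\label{secLI}
Consider
\[
I^j_x(u,x)=\int[u(x+j(x,z))-u(x)-\chi(z)\langle Du(x),j(x,z)\rangle]\,\nu(dz),
\]
where $\nu$ satisfies (M) and $|j(x,z)|\le C|z|$. The images $\nu_x$ of $\nu$ under $j(x,\cdot)$ satisfy (M). The operators $I^j_x$ and $I_x$ coincide if $\sigma<1$. If $\sigma\ge1$ they differ by a bounded drift, which the term $\kappa(\delta)p$ in~\eqref{star} absorbs. Hence Theorems~\ref{teobdy} and~\ref{teoint} hold for $I^j_x$.

The boundedness of $\Omega$ was used only because it makes $\omega(s)$ constant for large $s$. Therefore Theorem~\ref{teobdy} also holds for periodic subsolutions in $\R^N$, with $\theta=G=0$.

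\section{Periodic Equations: Large Time Behavior.}\label{secLTB}

We study~\eqref{CP} with
\[
\LL u=\tfrac12\operatorname{Tr}(\Sigma\Sigma^TD^2u)+I^j_x(u,x),
\]
where $\Sigma:\T^N\to\R^{N\times N}$ is Lipschitz continuous, $\nu$ is any measure with $\int\min\{1,|z|^2\}\nu(dz)<\infty$, and $\chi=\mathbf 1_B$. Both $\Sigma$ and $j$ may vanish anywhere. The function $j$ is Borel and periodic in $x$, and we assume the following.

\medskip\noindent
{\bf (J1)} \textsl{$|j(x,z)|\le C|z|$ and $|j(x,z)-j(y,z)|\le\rho(z)|x-y|$, where $\rho(z)\le C|z|$ and $\int_{B^c}\rho\,d\nu<\infty$.}

\medskip\noindent
{\bf (J2)} \textsl{There are a bounded matrix field $g$ and $\rho_1\in L^1(B,\nu)$ such that $|j(x,z)-g(x)z|\le\rho_1(z)$ for $z\in B$.}

\medskip
Condition (J2) holds for every $\nu$ if $j(x,z)=g(x)z$, and more generally if $j(x,\cdot)$ is $C^{1,1}$ near $0$ uniformly in $x$. It holds for every $j$ satisfying (J1) if $\int_B|z|\,d\nu<\infty$.

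\medskip\noindent
{\bf (H)} \textsl{$H$ is locally Lipschitz continuous and strictly convex in $p$, and one of the following holds.}

\smallskip
(a) \textsl{There are $m>1$ and $b>0$ such that, for $\mu\in(0,1)$ and $|q|\le1$,
\begin{gather*}
\mu H(x,p/\mu)-H(x,p)\ge(1-\mu)(b|p|^m-C),\\
|H(y,p+q)-H(x,p)|\le C|x-y|(1+|p|^m)+C|q|(1+|p|^{m-1}).
\end{gather*}}

(b) \textsl{$\Sigma=0$, $\nu$ satisfies (M) with $\sigma<1$, $I^j_x$ is written with $\chi=0$, and $H(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$.}

\medskip
Case (a) contains $b(x)|p|^m+\langle a(x),p\rangle-f(x)$ for every $m>1$, with Lipschitz coefficients and $b>0$. Case (b) allows linear growth, as in $\sqrt{1+|p|^2}-f(x)$.

\subsection{The Ergodic Problem.}
For $K,R>0$ let
\[
L(x,q)=\max_{|p|\le K}\{-\langle q,p\rangle-H(x,p)\},\qquad H_R(x,p)=\max_{|q|\le R}\{-\langle q,p\rangle-L(x,q)\}.
\]
Both functions are globally Lipschitz continuous. By convexity, $H_R=H$ for $|p|\le K$ as soon as $R\ge R(K)$. By strict convexity, the maximizer defining $L$ is unique, so $D_qL$ exists and is continuous. The equations with Hamiltonian $H_R$ are well posed by the standard theory~\cite{BI}.

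\begin{prop}\label{proplip}
Assume (J1) and (H). There are $c\in\R$ and a Lipschitz solution $v$ of
\begin{equation}\label{erg}
-\LL v+H(x,Dv)=-c\quad\text{in }\T^N.
\end{equation}
For $u_0\in C(\T^N)$, problem~\eqref{CP} has a unique solution, and the solution map is order preserving and nonexpansive in the sup norm. If $u_0\in C^2(\T^N)$, then $u-ct$ is bounded and Lipschitz continuous in $\T^N\times[0,\infty)$.
\end{prop}

\begin{proof}
Let $v_\lambda$ solve $\lambda v_\lambda-\LL v_\lambda+H(x,Dv_\lambda)=0$. In case (a) we use the following results of~\cite[Sections 2--4]{BLT}. Comparison and existence hold for this equation and for~\eqref{CP}. The oscillation of $v_\lambda$ is bounded independently of $\lambda$. The Lipschitz constants of $v_\lambda$, and of $u$ when $u_0\in C^2$, depend only on the data and on the oscillations in $x$. Letting $\lambda\to0$ gives $(v,c)$. Comparison with $v+ct$ bounds $u-ct$, and hence the oscillation of $u(\cdot,t)$.

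In case (b) we solve both problems with $H_R$ in place of $H$. For large $K$, convexity and coercivity give $H_R\ge b|p|-C$, with $b>0$ and $C$ independent of $K$. By comparison, $|\lambda v_\lambda|\le C$, and $|\partial_tu|\le C$ if $u_0\in C^2$. So $v_\lambda$ and $u(\cdot,t)$ are subsolutions of $-I^j_x(w,x)+b|Dw|=C$. Theorem~\ref{teobdy} with $m=1$, in the form of Section~\ref{secLI}, bounds their Lipschitz constants independently of $K$, $\lambda$ and $t$. For large $K$ they therefore solve the original equations, and we conclude as before. The standard comparison proof applies to $H$ whenever one of the two functions is Lipschitz, since the gradients involved are then bounded. Approximating $u_0$ from above and below by smooth functions gives the remaining assertions.
\end{proof}

\subsection{Controlled Trajectories.}
In case (b) we restore $\chi=\mathbf 1_B$ by adding to $H$ a term linear in $p$ with Lipschitz coefficient. This preserves strict convexity. From now on $K$ and $R\ge R(K)$ are fixed, and ``solution'' means a bounded continuous solution of the evolution equation which is $K$-Lipschitz in $x$.

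Let $(\F_s)$ be generated by a Brownian motion $W$ and an independent Poisson measure $\NN$ with intensity $ds\,\nu(dz)$. We write $\E_s=\E[\,\cdot\,|\F_s]$. A \emph{control} is a predictable process $q$ with $|q|\le R+1$. Its trajectories solve
\[
dX_s=q_s\,ds+\Sigma(X_s)\,dW_s+\int j(X_{s-},z)\big(\NN(ds,dz)-\mathbf 1_B(z)\nu(dz)ds\big).
\]
Given a horizon $T$ and a solution $w$, put
\[
w_s=w(\cdot,T-s),\qquad M^w_s=w_s(X_s)+\int_0^sL(X_r,q_r)\,dr .
\]
Since $w$ also solves the equations with $H_R$ and with $H_{R+1}$, it is the value function of both associated control problems. The dynamic programming principle~\cite{BHL,LP} gives two facts.

\medskip\noindent
{\bf (DP1)} \textsl{For $s\le s'$, any control and any $\F_s$-measurable starting point $X_s$,
\[
w_s(X_s)\le\E_s\Big[\int_s^{s'}L(X_r,q_r)\,dr+w_{s'}(X_{s'})\Big].
\]
In particular $M^w$ is a submartingale.}

\medskip\noindent
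{\bf (DP2)} \textsl{For $X_0=x$ and $\epsilon>0$, there is a control with $|q|\le R$ and $\E M^w_T\le M^w_0+\epsilon$.}

\medskip
To apply these references, first discard the jumps $|z|>n$, so that $j$ and $\rho$ are bounded by $C_n\min\{1,|z|\}$. On a fixed time interval this changes the solution (by comparison) and all expected costs by $O(\nu(B_n^c))$. Then let $n\to\infty$.

The first lemma says that, with positive probability, the process moves no faster than a deterministic trajectory. It is a small deviation estimate, in the spirit of Stroock and Varadhan~\cite{SV} and of Simon~\cite{S}.

\begin{lema}\label{lemaslow}
Assume (J1) and (J2). There is $C_0$ such that, for every $\tau\in(0,1)$, there is $\pi(\tau)>0$ with
\[
\PP\big(|X_{s+\tau}-X_s|\le C_0\tau\,\big|\,\F_s\big)\ge\pi(\tau)
\]
for all controls and all $s$.
\end{lema}

\begin{proof}
In this proof $C$ does not depend on $\tau$.

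\medskip\noindent
\textsl{1.- A new jump intensity.}
Let $\Pi$ be the orthogonal projection onto the subspace $V=\{\xi:\int_B|\langle\xi,z\rangle|\,d\nu<\infty\}$, so that $\int_B|\Pi z|\,d\nu<\infty$. Choose $\delta\in(0,1)$ with $\int_{B_\delta}|z|^2d\nu\le\tau$, and let $\zeta=\int_{B\setminus B_\delta}z\,d\nu$.

Consider the vectors $\int z\vartheta(z)\,d\nu$, where $|\vartheta|\le1$ and $\vartheta$ vanishes outside $B_\delta$ and near $0$. They form a convex set with support function $\xi\mapsto\int_{B_\delta}|\langle\xi,z\rangle|\,d\nu$. This function is nonnegative, and infinite outside $V$. Hence the closure of the set contains $V^\perp$, and we can choose $\vartheta$ with $|\int z\vartheta\,d\nu-(\zeta-\Pi\zeta)|\le1$.

Put $k=(1+\vartheta)\mathbf 1_{B_\delta}$. Then $0\le k\le2$, $k=1$ near $0$, and $|\int_Bz(k-1)\,d\nu|\le1+|\Pi\zeta|\le C$. By (J1) and (J2), for all $x$,
\begin{equation}\label{tilt}
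\Big|\int_Bj(x,z)(k-1)\,d\nu\Big|\le C,\qquad\int|j(x,z)|^2k\,d\nu\le C\tau .
\end{equation}

\noindent
\textsl{2.- Change of measure.}
We condition on $\F_s$ and restart time and $W$ at $s$. Let $\lambda=\tau^{-2}$ and
\[
Z=\exp\Big(-\lambda\int_0^\tau\langle W,dW\rangle-\frac{\lambda^2}2\int_0^\tau|W|^2dr-\tau\int(k-1)\,d\nu\Big)\prod k(z),
\]
where the product runs over the atoms of $\NN$ in $(0,\tau]$. The Brownian factor is bounded by $e^{\lambda N\tau/2}$, and $\nu(\{k\ne1\})<\infty$. So $\E Z=1$ and $\E Z^2\le C_\tau$.

By Girsanov's theorem, under $\QQ=Z\PP$ the measure $\NN$ has intensity $dr\,k\,d\nu$, and $\widehat W=W+\lambda\int W\,dr$ is a Brownian motion. Thus $W$ is an Ornstein-Uhlenbeck process, and $\E^\QQ|W_r|^n\le C\tau^n$ for $n\le4$.

The process $Y=X-X_0-\Sigma(X_0)W$ satisfies
\[
dY=b_r\,dr+(\Sigma(X)-\Sigma(X_0))(d\widehat W-\lambda W\,dr)+\int_{B_\delta}j\,(\NN-k\,\nu\,dr),
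\]
where $|b_r|\le C$ by~\eqref{tilt}. Moreover $|\Sigma(X)-\Sigma(X_0)|\le C(|W|+|Y|)$. By It\^o's formula and~\eqref{tilt}, the drift of $|Y|^2$ is at most
\[
C(\lambda|W|+\tau^{-1})|Y|^2+C\tau(1+\lambda^2|W|^4).
\]
With $\alpha=C\int_0^\tau(\lambda|W|+\tau^{-1})\,dr$, we obtain $\E^\QQ[e^{-\alpha}|Y_\tau|^2]\le C\tau^2$ and $\E^\QQ\alpha\le C$. Markov's inequality gives $C_0$, independent of $\tau$, such that $\QQ(|X_\tau-X_0|\le C_0\tau)\ge1/2$. By the Cauchy-Schwarz inequality, this event has $\PP$-probability at least $1/(4C_\tau)$.
\end{proof}

The second lemma says that the difference of two solutions is flat along a trajectory which is almost optimal for both. It is a stochastic counterpart of a familiar fact of weak KAM theory, and it is where strict convexity is used.

\begin{lema}\label{lemaflat}
There is a function $\varepsilon(\tau)\to0$ as $\tau\to0$ with the following property. Let $|q|\le R$, let $s\ge1$, and let $w,w'$ be solutions. Put $\psi=w_s-w'_s$ and
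\[
e=\E[M^w_{s+1}-M^w_{s-1}]+\E[M^{w'}_{s+1}-M^{w'}_{s-1}].
\]
Then, for small $\tau$,
\[
\E\sup_{|h|\le C_0\tau}|\psi(X_s+h)-\psi(X_s)|\le\varepsilon(\tau)\tau+C_\tau e .
\]
\end{lema}

\begin{proof}
Let $S=\sqrt\tau$ and $|h_0|,|h_1|\le C_0\tau$. On an interval $[t,t+S]$, let $X'$ start from $X_t+h_0$ with the control $q+h_1/S$, which is admissible for small $\tau$. Write
\[
X'_r-X_r=h_0+(r-t)h_1/S+Y_r .
\]
The Burkholder-Davis-Gundy inequality for the martingale terms, and (J1) for the jumps $|z|\ge1$, give $\E_t\sup|Y|\le C\sqrt S\,\E_t\sup|X'-X|$. After the usual localization we deduce, for small $\tau$, that $\E_t\sup|X'-X|\le C\tau$ and $\E_t|Y_{t+S}|\le C\sqrt S\,\tau$.

Recall that $L$ and $w$ are Lipschitz in $x$, that $D_qL$ is uniformly continuous for $|q|\le R+1$, and that $|h_1|/S\le C_0\sqrt\tau$. So (DP1), applied to $X'$, yields
\begin{equation}\label{var}
\begin{split}
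w_t(X_t+h_0)\le{}&\E_t\Big[\int_t^{t+S}L(X_r,q_r)\,dr+w_{t+S}(X_{t+S}+h_0+h_1)\Big]\\&+\langle P_t,h_1\rangle+\varepsilon_1\tau ,
\end{split}
\end{equation}
where $0<\varepsilon_1=\varepsilon_1(\tau)\to0$ and $P_t=S^{-1}\E_t\int_t^{t+S}D_qL(X_r,q_r)\,dr$. Note that $P_t$ does not depend on $w$.

Let $|h|\le C_0\tau$. Taking $t=s$ and $h_0=h=-h_1$ in~\eqref{var}, we get
\[
D(h):=\E_s[M^w_{s+S}-M^w_s]+\varepsilon_1\tau-\langle P_s,h\rangle-w_s(X_s+h)+w_s(X_s)\ge0 .
\]
Taking $t=s-S$, $h_0=0$ and $h_1=\pm h$, and adding the two inequalities, we get
\[
\E[w_s(X_s+h)+w_s(X_s-h)-2w_s(X_s)]\ge-2(e+\varepsilon_1\tau).
\]
Hence $\E[D(h)+D(-h)]\le4(e+\varepsilon_1\tau)$, and therefore
\[
\E\big|w_s(X_s+h)-w_s(X_s)+\langle P_s,h\rangle\big|\le5(e+\varepsilon_1\tau).
\]
The same holds for $w'$ with the same $P_s$, so $\E|\psi(X_s+h)-\psi(X_s)|\le10(e+\varepsilon_1\tau)$.

Finally, $\psi$ is $2K$-Lipschitz. Using an $\eta\tau$-net of $\bar B_{C_0\tau}$ with at most $C\eta^{-N}$ points, we bound the expected supremum by $2K\eta\tau+C\eta^{-N}(e+\varepsilon_1\tau)$. Choose $\eta=\varepsilon_1^{1/(N+1)}$.
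\end{proof}

\subsection{Large Time Behavior.}

\begin{teo}\label{teoLTB}
Assume (J1), (J2) and (H). For every $u_0\in C(\T^N)$, there is a solution $w$ of~\eqref{erg} such that the solution of~\eqref{CP} satisfies
\[
u(x,t)-ct-w(x)\to0\quad\text{as }t\to\infty,\ \text{uniformly in }\T^N.
\]
\end{teo}

\begin{proof}
By Proposition~\ref{proplip} and stability, we may assume that $u_0\in C^2$. Replacing $H$ by $H+c$, we may assume that $c=0$. Then $u$ is bounded, and we choose $K$ larger than the Lipschitz constants of $u$ and $v$. As in~\cite{BS}, we prove that $u$ is asymptotically monotone in time.

\medskip\noindent
\textsl{1.- Choice of a good time.}
Fix a small $\tau$ and let $\tilde u(x,t)=u(x,t-\tau)$, which is also a solution. Let $x\in\T^N$, let $T$ be large, and take the control given by (DP2) for $u$ with $\epsilon=1/T$. By (DP1), for every $s\le T-1$,
\begin{equation}\label{reduce}
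u(x,T-\tau)-u(x,T)=M^{\tilde u}_0-M^u_0\le\E[(\tilde u_s-u_s)(X_s)]+1/T .
\end{equation}
The submartingales $M^u,M^{\tilde u},M^v$ differ by bounded quantities. So each of them has expected increase at most $C$ over $[0,T-1]$, with $C$ independent of $x$ and $T$.

Let $\Phi_s=(u_s-v)(X_s)=M^u_s-M^v_s$, which is bounded. For any partition $(s_i)$ of $[0,T-1]$,
\[
\sum_i\E(\Phi_{s_{i+1}}-\Phi_{s_i})^2=\E[\Phi_{T-1}^2-\Phi_0^2]-2\sum_i\E\big[\Phi_{s_i}\E_{s_i}(\Phi_{s_{i+1}}-\Phi_{s_i})\big]\le C .
\]
Consequently there is an integer $s\in[1,T-2]$ such that
\begin{equation}\label{good}
\E[M^{\tilde u}_{s+1}-M^{\tilde u}_{s-1}]+\E[M^v_{s+1}-M^v_{s-1}]+\E(\Phi_{s+\tau}-\Phi_s)^2\le C/T .
\end{equation}

\noindent
\textsl{2.- Trading a time shift for a space shift.}
Let $\psi=\tilde u_s-v$. Since $\tilde u_s=u_{s+\tau}$, we have $\Phi_{s+\tau}=\psi(X_{s+\tau})$. Thus
\[
J:=(\tilde u_s-u_s)(X_s)=\big[\psi(X_s)-\psi(X_{s+\tau})\big]+\big[\Phi_{s+\tau}-\Phi_s\big].
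\]
Let $O=\sup_{|h|\le C_0\tau}|\psi(X_s+h)-\psi(X_s)|$. On the event of Lemma~\ref{lemaslow} we have $J-O\le|\Phi_{s+\tau}-\Phi_s|$. Both $J$ and $O$ are $\F_s$-measurable, so
\[
\pi(\tau)\,(J-O)_+\le\E_s|\Phi_{s+\tau}-\Phi_s| .
\]
Lemma~\ref{lemaflat} and~\eqref{good} now give $\E J\le\varepsilon(\tau)\tau+C_\tau T^{-1/2}$. By~\eqref{reduce},
\[
\limsup_{T\to\infty}\ \sup_{x\in\T^N}\big(u(x,T-\tau)-u(x,T)\big)\le\varepsilon(\tau)\tau .
\]

\noindent
\textsl{3.- Conclusion.}
Given $a>0$, apply this bound $n$ times with $\tau=a/n$ and let $n\to\infty$. We obtain
\[
\limsup_{T\to\infty}\ \sup_{x\in\T^N}\big(u(x,T-a)-u(x,T)\big)\le0 .
\]
Let $\bar u$ be a locally uniform limit of $u(\cdot,T_k+\cdot)$ along a sequence $T_k\to\infty$. It is a bounded Lipschitz solution in $\T^N\times\R$ which is nondecreasing in $t$. So $\bar u(\cdot,t)$ converges uniformly as $t\to\infty$, and by stability its limit $w$ solves~\eqref{erg}. A diagonal argument gives $t_k\to\infty$ with $u(\cdot,t_k)\to w$ uniformly. Since $\|u(\cdot,t)-w\|_\infty$ is nonincreasing, it tends to $0$.
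\end{proof}

\begin{remark}
Strict convexity cannot be weakened to convexity, as was already observed for first-order equations in~\cite{BS}. If $H(p)=p_1+(|p|-1)_+^2$ and $\LL$ acts only on $x_2,\dots,x_N$, then $\frac1{2\pi}\sin2\pi(x_1-t)$ is a solution which does not converge. Condition (J2) is used only in Lemma~\ref{lemaslow}, and we do not know whether Theorem~\ref{teoLTB} holds without it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} Barles, G. {\em A short proof of the $C^{0,\alpha}$-regularity of viscosity subsolutions for superquadratic viscous Hamilton-Jacobi equations and applications.} Nonlinear Anal. 73 (2010), 31--47.

\bibitem{BI} Barles, G. and Imbert, C. {\em Second-order elliptic integro-differential equations: viscosity solutions' theory revisited.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 567--585.

\bibitem{BKLT} Barles, G., Koike, S., Ley, O. and Topp, E. {\em Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians.} Calc. Var. Partial Differential Equations 54 (2015), 539--572. arXiv:1404.4695.

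\bibitem{BLT} Barles, G., Ley, O. and Topp, E. {\em Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior.} Nonlinearity 30 (2017). arXiv:1602.07806.

\bibitem{BS} Barles, G. and Souganidis, P.E. {\em On the large time behavior of solutions of Hamilton-Jacobi equations.} SIAM J. Math. Anal. 31 (2000), 925--939.

\bibitem{BT} Barles, G. and Topp, E. {\em Lipschitz regularity for censored subdiffusive integro-differential equations with superfractional gradient terms.} Nonlinear Anal. 131 (2016). arXiv:1412.2621.

\bibitem{BST} Biswas, A., Sen, A. and Topp, E. {\em Lipschitz regularity for fractional $p$-Laplacian with coercive gradients.} arXiv:2604.07489.

\bibitem{BHL} Buckdahn, R., Hu, Y. and Li, J. {\em Stochastic representation for solutions of Isaacs' type integral-partial differential equations.} Stochastic Process. Appl. 121 (2011). arXiv:1004.2752.

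\bibitem{CGMT} Cagnetti, F., Gomes, D., Mitake, H. and Tran, H.V. {\em A new method for large time behavior of degenerate viscous Hamilton-Jacobi equations with convex Hamiltonians.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015). arXiv:1212.4694.

\bibitem{CLP} Capuzzo-Dolcetta, I., Leoni, F. and Porretta, A. {\em H\"older estimates for degenerate elliptic equations with coercive Hamiltonians.} Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CLLT} Ciomaga, A., L\^e, T.M., Ley, O. and Topp, E. {\em Improved regularity for nonlocal Hamilton-Jacobi equations with superlinear Hamiltonians.} arXiv:2609.16918.

\bibitem{DS} Davini, A. and Siconolfi, A. {\em A generalized dynamical approach to the large time behavior of solutions of Hamilton-Jacobi equations.} SIAM J. Math. Anal. 38 (2006), 478--502.

\bibitem{F} Fathi, A. {\em Sur la convergence du semi-groupe de Lax-Oleinik.} C. R. Acad. Sci. Paris S\'er. I 327 (1998), 267--270.

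\bibitem{GM} Gehring, F.W. and Martio, O. {\em Lipschitz classes and quasiconformal mappings.} Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 203--219.

\bibitem{LN} Ley, O. and Nguyen, V.D. {\em Large time behavior for some nonlinear degenerate parabolic equations.} J. Math. Pures Appl. 102 (2014). arXiv:1306.0748.

\bibitem{LP} Li, J. and Peng, S. {\em Stochastic optimization theory of backward stochastic differential equations with jumps and viscosity solutions of Hamilton-Jacobi-Bellman equations.} Nonlinear Anal. 70 (2009), 1776--1796.

\bibitem{S} Simon, T. {\em Sur les petites d\'eviations d'un processus de L\'evy.} Potential Anal. 14 (2001), 155--173.

\bibitem{SV} Stroock, D.W. and Varadhan, S.R.S. {\em On the support of diffusion processes with applications to the strong maximum principle.} Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. III (1972), 333--359.

\end{thebibliography}
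\end{document}
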